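\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{An Exact Criterion for Magnetic Catalysis in Quark Sigma Models of Any Order at Finite Temperature and Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnetic catalysis is studied in the mean-field quark sigma model with an arbitrary mesonic potential, at temperature $T$ and quark chemical potential $\mu$, with all Landau levels included. We prove that a continuous branch of locally stable solutions of the gap equation is catalyzed at every field strength if and only if it is catalyzed by an infinitesimal field. This condition is an explicit inequality for one integral at zero field. We also prove that the ground-state quark mass never decreases with the field if $|\mu|\le r_*T$, where $r_*\simeq1.91$ is the positive zero of $\re\psi''(\frac12+\frac{ir}{2\pi})$. The constant is optimal for every potential with explicit chiral symmetry breaking.
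\end{abstract}

\maketitle

\section{Introduction}

The linear sigma model [1] coupled to quarks [2] describes the generation of the constituent quark mass by chiral symmetry breaking. Symmetry does not fix the mesonic potential of this effective model. It is therefore useful to know which predictions are independent of that potential.

A magnetic field strengthens chiral symmetry breaking in the vacuum, an effect called magnetic catalysis [3,4]. In quark-meson models the effect persists at finite temperature and zero density [5,6]. At large chemical potential it can reverse. This inverse catalysis was found in the Nambu--Jona-Lasinio (NJL) model [7--9] and in the quark-meson model [10,11]; see Ref.~[12] for a recent review. The closest earlier studies are those of Preis, Rebhan and Schmitt [8], who explained the reversal at low temperature through the lowest Landau level, and of Ruggieri et al.\ [11], who evaluated Ginzburg--Landau coefficients numerically at finite $\mu$. These works locate the reversal in limiting regimes or for chosen parameters. We know of no earlier necessary and sufficient condition for catalysis at all field strengths.

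Higher-order mesonic interactions in a magnetic field were considered by Abu-Shady [13]. He added an eighth-order term to the potential and reported catalysis at $T=\mu=0$ from plots of the effective potential for a few fields and two parameter sets.

Here we treat arbitrary potentials, fields, temperatures and chemical potentials. The answer is governed by
\begin{equation}
\chi(M,T,\mu)=\frac1{4T}\int_0^\infty dp\sum_\pm\operatorname{sech}^2\frac{\sqrt{p^2+M^2}\pm\mu}{2T},\label{chi}
\end{equation}
the number susceptibility of a one-dimensional Dirac gas of mass $M$ divided by its massless value. We show that the quark loop is catalyzing at all field strengths exactly when $\chi\le1$. Necessity follows from a standard weak-field expansion, and the main new result is sufficiency. We use the proper-time representation with a thermal theta function [7,14]. This function is positive at $\mu=0$, so that case is elementary. For $\mu\ne0$ it oscillates [14], and these oscillations have to be controlled uniformly in the field.

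Section 2 defines the model. Section 3 establishes the required properties of the effective potential. The main theorems are proved and compared with earlier work in Sec.~4, and Sec.~5 gives the conclusions.

\section{The chiral sigma model with a general mesonic potential}

The Lagrangian density is
\begin{equation}
L=\overline\Psi\left[i\gamma^\mu D_\mu+g(\sigma+i\gamma_5\boldsymbol\tau\cdot\boldsymbol\pi)\right]\Psi+\tfrac12(\partial\sigma)^2+\tfrac12(D\boldsymbol\pi)^2-U(\sigma,\boldsymbol\pi).
\end{equation}
The covariant derivative contains a uniform magnetic field $B\ge0$. The quark charges are $q_u=2e/3$ and $q_d=-e/3$, and $N_c=3$. We take homogeneous mean fields with $\boldsymbol\pi=0$ and quark mass $M=-g\sigma\ge0$.

Let $V(M)$ be the sum of $U$ and the quark vacuum energy at $B=0$. We assume only that $V$ is independent of $B$, is $C^1$ on $[0,\infty)$ and $C^2$ on $(0,\infty)$, and satisfies
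\begin{equation}
V(M)/\ln M\to\infty\qquad(M\to\infty).\label{growth}
\end{equation}
The higher-order model of Ref.~[13] has
\begin{equation}
V=\frac{\lambda_1^2}{4}\Big(\frac{M^2}{g^2}-\nu_1^2\Big)^2+\frac{\lambda_2^2}{4}\Big(\frac{M^4}{g^4}-\nu_2^2\Big)^2-\frac{m_\pi^2f_\pi}{g}M+c_{\rm vac}M^4\Big(\frac32-\ln\frac{M^2}{\Lambda^2}\Big).\label{octic}
\end{equation}
It meets the assumptions whenever $\lambda_2^2>0$, for any value of the constant $c_{\rm vac}$. So does the NJL model with the field-independent regularization of Ref.~[9].

\section{The effective potential in a magnetic field at finite temperature and density}

The mean-field effective potential is [9]
\begin{equation}
\Omega(M,B)=V(M)+\sum_{f=u,d}W(M,|q_f|B),
\end{equation}
where
\begin{align}
W(M,b)={}&-\frac{N_cb^2}{2\pi^2}\Big[\zeta^{(1,0)}(-1,x)-\frac12(x^2-x)\ln x+\frac{x^2}4\Big]\nonumber\\
&-\frac{N_cbT}{2\pi^2}\sum_{l\ge0}\gamma_l\int_0^\infty dp\sum_\pm\ln\big(1+e^{-(E_l\pm\mu)/T}\big).\label{W}
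\end{align}
Here $x=M^2/2b$, $\gamma_l=2-\delta_{l0}$ and $E_l^2=p^2+M^2+2lb$. The first line has the sign given in Ref.~[9]; Eq.~(14) of Ref.~[13] prints the opposite sign.

The bracket in Eq.~(\ref{W}) is $O(1+\ln(1+x))$, and the second line is a Riemann sum in $2lb$. Hence $W$ extends continuously to $M\ge0$, $b\ge0$. By Eq.~(\ref{growth}), global minimizers of $\Omega(\cdot,B)$ exist and stay bounded for bounded $B$. We call them ground states.

In the rest of this section we use units with $T=1$ and take $\mu\ge0$, since $W$ is even in $\mu$. Put
\begin{equation}
n_F(E)=\sum_\pm\frac1{e^{E\pm\mu}+1},\qquad J(z)=\int_0^\infty dp\,\frac{n_F(\sqrt{p^2+z})}{\sqrt{p^2+z}},
\end{equation}
\begin{equation}
\rho(E)=-n_F'(E)=\sum_\pm\frac1{2[\cosh(E\pm\mu)+1]}=\frac{1+\cosh E\cosh\mu}{(\cosh E+\cosh\mu)^2}.\label{rho}
\end{equation}
Then $\int_0^\infty\rho\,dE=1$ and $\chi=\int_0^\infty\rho(\sqrt{p^2+M^2})\,dp$.

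The $x$ derivative of the bracket in Eq.~(\ref{W}) is Binet's function,
\begin{equation}
\Phi(x)=\ln\frac{\Gamma(x)}{\sqrt{2\pi}}+x-(x-\tfrac12)\ln x=\frac1{2b}\int_0^\infty\frac{ds}{s^2}\,e^{-sM^2}(bs\coth bs-1).\label{binet}
\end{equation}
For $M>0$ the gap equation therefore reads
\begin{equation}
\frac{dV}{dM^2}=\frac{N_c}{8\pi^2}\sum_fQ(M,|q_f|B),\qquad Q(M,b)=2b\,\Phi(x)-2b\sum_{l\ge0}\gamma_lJ(M^2+2lb).\label{gap}
\end{equation}
Both $Q$ and $\partial_MQ$ are continuous up to $b=0$. Catalysis is decided by the sign of
\begin{equation}
R(M,b)=\frac{\partial Q}{\partial b}=-\frac{8\pi^2}{N_c}\frac{\partial^2W}{\partial b\,\partial M^2},\label{R}
\end{equation}
which does not involve $V$.

With $\omega_n=(2n+1)\pi$, define the thermal theta function
\begin{equation}
\Theta(s)=1+2\sum_{j\ge1}(-1)^j\cosh(j\mu)\,e^{-j^2/4s}=4\sqrt{\pi s}\sum_{n\ge0}\re e^{-s(\omega_n-i\mu)^2}.\label{theta}
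\end{equation}
The two forms agree by Poisson summation. They show that $e^{-sM^2}\Theta(s)$ is bounded and decays exponentially if
\begin{equation}
M^2+\pi^2>\mu^2.\label{conv}
\end{equation}
Under this condition we set
\begin{equation}
D(Y)=\int_0^\infty ds\,\frac{\sin Ys}{s}\,e^{-sM^2}\Theta(s).\label{D}
\end{equation}
For all $M,\mu\ge0$ we also define, using principal branches,
\begin{equation}
k(M,\mu)=2\pi\sum_{n\ge0}\re\big[M^2+(\omega_n-i\mu)^2\big]^{-3/2}.\label{k}
\end{equation}
When Eq.~(\ref{conv}) holds, termwise integration gives $k=\int_0^\infty e^{-sM^2}\Theta\,ds$.

\medskip\noindent\textbf{Lemma 1.} \emph{For $M>0$ and every $\mu$,
\begin{equation}
k=\frac{1-\chi}{M^2},\qquad R(M,b)=\frac23\,b\,k+O(b^3)\quad(b\to0),\label{weak}
\end{equation}
locally uniformly in $M$. If Eq.~(\ref{conv}) also holds, then for every $b>0$}
\begin{equation}
R(M,b)=\frac{\pi}{2b^2}\int_0^\infty\frac{Y\,D(Y)}{\sinh^2(\pi Y/2b)}\,dY.\label{rep}
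\end{equation}

\noindent\emph{Proof.} For real $z>\mu^2$, expand $n_F=2\sum_{j\ge1}(-1)^{j+1}\cosh(j\mu)e^{-jE}$ with $E=\sqrt{p^2+z}$. The Bessel integrals
\[
\int_0^\infty\frac{e^{-jE}}E\,dp=K_0(j\sqrt z)=\frac12\int_0^\infty\frac{ds}{s}\,e^{-sz-j^2/4s}
\]
then give
\begin{equation}
2J(z)=\int_0^\infty\frac{ds}s\,e^{-sz}\,[1-\Theta(s)].\label{J}
\end{equation}
The poles of $n_F$ satisfy $\re E^2\le\mu^2-\pi^2$. Both sides of Eq.~(\ref{J}) are thus analytic, and equal, for $\re z>\max(0,\mu^2-\pi^2)$.

Under Eq.~(\ref{conv}), differentiating Eq.~(\ref{J}) gives $k=M^{-2}+2J'(M^2)$. This identity extends to all $M>0$ by real analyticity. Since $J(M^2)=\int_0^\infty n_F(M\cosh v)\,dv$, we have $2J'(M^2)=-\chi/M^2$. This proves the first formula.

By Eq.~(\ref{binet}), the first term of $Q$ contributes $2b/(3M^2)+O(b^3)$ to $R$. The second contributes $-2\sum_l\gamma_lF(2lb)$, where $F(u)=\partial_u[uJ(M^2+u)]$. This function is smooth and decreases rapidly with all its derivatives. It has $\int_0^\infty F\,du=0$ and $F'(0)=2J'(M^2)$. The Euler--Maclaurin formula gives $b\sum_l\gamma_lF(2lb)=-\frac13b^2F'(0)+O(b^4)$, and the expansion of $R$ follows.

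Finally, insert Eq.~(\ref{J}) in Eq.~(\ref{gap}) and use $\sum_l\gamma_le^{-2lbs}=\coth bs$. The result is
\begin{equation}
R=\int_0^\infty\frac{ds}{s}\,e^{-sM^2}\Theta(s)\,\partial_b(b\coth bs).\label{Rs}
\end{equation}
Differentiating the classical integral $b\coth bs-1/s=2\int_0^\infty\sin(Ys)\,(e^{\pi Y/b}-1)^{-1}dY$ in $b$ gives
\[
\partial_b(b\coth bs)=\frac\pi{2b^2}\int_0^\infty\frac{Y\sin Ys}{\sinh^2(\pi Y/2b)}\,dY.
\]
Since $|\sin Ys|/s\le Y$, Fubini's theorem yields Eq.~(\ref{rep}). $\square$

\medskip
The weight in Eq.~(\ref{rep}) is positive, and $D$ does not depend on the field. We shall show that $k\ge0$ forces $D(Y)>0$ for all $Y>0$. For $\mu>0$ write
\begin{equation}
M^2+(\omega_n-i\mu)^2=2\pi\mu\,(a_n-ic_n),
\end{equation}
\begin{equation}
c_n=2n+1,\qquad a_n=A+\frac{2\pi}\mu\,n(n+1),\qquad A=\frac{M^2+\pi^2-\mu^2}{2\pi\mu}.
\end{equation}
Condition (\ref{conv}) is then $A>0$.

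\medskip\noindent\textbf{Lemma 2.} \emph{There is a continuous function $r(M)>0$ on $[0,\infty)$ such that $k(M,\mu)$ has the sign of $r(M)-\mu$. If $0<\mu\le r(M)$, then $A>2/5$. If in addition $\mu>6\pi$, then $M-\mu>4/3$.}

\noindent\emph{Proof.} With $X=\cosh E$ and $C=\cosh\mu$, Eq.~(\ref{rho}) gives
\[
\partial_X\partial_C\ln\rho=(1+XC)^{-2}+2(X+C)^{-2}>0.
\]
Hence $\rho(E)/\rho(M)$ is strictly increasing in $\mu$ for $E>M$ and strictly decreasing for $0\le E<M$. By Lemma 1,
\begin{align*}
M^2k(M,\mu)&=\int_0^M\rho\,dE-\int_M^\infty\Big(\frac E{\sqrt{E^2-M^2}}-1\Big)\rho\,dE\qquad(M>0),\\
k(0,\mu)&=\int_0^\infty\frac{\rho(0)-\rho(E)}{2E^2}\,dE.
\end{align*}
To obtain the second line, let $M\to0$ in $k=M^{-2}\int_0^\infty[\rho(p)-\rho(\sqrt{p^2+M^2})]\,dp$ and integrate by parts. It follows that $k/\rho(M)$ is strictly decreasing in $\mu$. It is positive at $\mu=0$ by Eq.~(\ref{k}).

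At fixed $M$, the number $A$ decreases from $+\infty$ to $-\infty$ as $\mu$ grows. Consider the value of $\mu$ at which $A=2/5$. Up to a positive factor, $k$ equals
\[
\sum_{n\ge0}c_n^{-3/2}h(\theta_n),\qquad h(\theta)=\sin^{3/2}\theta\,\cos\frac{3\theta}2,\qquad\theta_n=\arctan\frac{c_n}{a_n}.
\]
Since $h'=\frac32\sin^{1/2}\theta\cos\frac{5\theta}2$, we have $h\le h(\pi/5)=\sin^{5/2}(\pi/5)<0.265$ on $(0,\pi/2)$. Also $\sum_{n\ge1}c_n^{-3/2}=(1-2^{-3/2})\zeta(\frac32)-1<0.689$. The terms with $n\ge1$ thus add up to less than $0.183$. The term $n=0$ is $h(\arctan\frac52)<-0.190$, so $k<0$.

Consequently $k$ has exactly one zero $\mu=r(M)$, and $A>2/5$ for $0<\mu\le r(M)$. The function $r$ is continuous because $k$ is continuous and changes sign there.

Now let $6\pi<\mu\le r(M)$. From $A>2/5$ we get $M>\mu$. If $M-\mu\le4/3$, then $0<\sqrt{p^2+M^2}-\mu\le\frac43+p^2/2M$, and so
\[
\chi\ge\int_0^\infty\frac{dp}{2[\cosh(\frac43+p^2/2M)+1]}=\sqrt{\frac{\pi M}2}\,\sum_{j\ge1}(-1)^{j+1}\sqrt j\,e^{-4j/3}.
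\]
The series alternates with decreasing terms, and its first four terms add up to more than $0.187$. As $M>6\pi$, this gives $\chi>0.187\sqrt3\,\pi>1$, contrary to $k\ge0$. $\square$

\medskip\noindent\textbf{Lemma 3.} \emph{If $M\ge0$ and $0<\mu\le r(M)$, then $D(Y)>0$ for every $Y>0$.}

\noindent\emph{Proof.} At least one of the following cases occurs:
\begin{align*}
\text{(I)}&\quad M\ge4\ \text{ and }\ M-\mu\ge4/3,\\
\text{(II)}&\quad A>3/5\ \text{ and }\ \mu\le2\sqrt3\,\pi,\\
\text{(III)}&\quad 2/5<A\le3/5\ \text{ and }\ \mu\le6\pi.
\end{align*}
Indeed, Lemma 2 gives $A>2/5$ and places $\mu>6\pi$ in case (I). There remains $A>3/5$ with $\mu>2\sqrt3\pi$. Then
\[
M^2-(\mu+\tfrac43)^2>(\tfrac{6\pi}5-\tfrac83)\mu-\pi^2-\tfrac{16}9>0,
\]
which is case (I) again.

\smallskip\emph{Case (I).} Let $m=\sqrt{M^2+iY}$ and $\varphi=\arg m>0$. Note that $\re m>M>\mu$. Equation (\ref{J}) and analytic continuation in $m$ give
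\begin{equation}
D(Y)=2\varphi+2\im J(m^2),\qquad J(m^2)=\int_0^\infty n_F(m\cosh v)\,dv.\label{DI}
\end{equation}
Write $m\cosh v=\alpha+i\beta$, $E=M\cosh v$ and $\delta=\alpha-E$. Then $\alpha^2-\beta^2=E^2$, $\beta>0$, $\delta>0$, and
\[
\im n_F(\alpha+i\beta)=-\frac12\sum_{w=E\pm\mu}\frac{\sin\beta}{\cosh(w+\delta)+\cos\beta}.
\]
Both values of $w$ are at least $4/3$, so $\cosh w>2$ and $\tanh(w/2)>1/2$. We claim that
\begin{equation}
\frac{\sin\beta}{\cosh(w+\delta)+\cos\beta}<\frac\beta{\cosh(w+\delta)+1}\le\frac{\beta e^{-\delta/2}}{\cosh w+1}\le\frac{E\varphi}{\cosh w+1}.\label{chain}
\end{equation}
With $X=\cosh(w+\delta)>2$, the first inequality is equivalent to
\[
[\beta(2+\cos\beta)-3\sin\beta]+(X-2)(\beta-\sin\beta)>0.
\]
The square bracket is positive by the Cusa--Huygens inequality. That inequality holds for all $\beta>0$, since $\beta-3\sin\beta/(2+\cos\beta)$ has derivative $(1-\cos\beta)^2/(2+\cos\beta)^2$. The second inequality follows from $\partial_w\ln(\cosh w+1)=\tanh(w/2)$. The third uses $E\ge4$:
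\[
E\varphi\ge E\sin\varphi=\frac{E\beta}{\sqrt{2\alpha^2-E^2}}\ge\frac{\beta E^2}{\alpha^2}\ge\beta e^{-2\delta/E}\ge\beta e^{-\delta/2}.
\]
By Eq.~(\ref{chain}), $\im n_F>-\varphi E\rho(E)$. With $p=M\sinh v$ we have $dp=E\,dv$, so Eq.~(\ref{DI}) yields $D>2\varphi(1-\chi)\ge0$.

\smallskip\emph{Preparation for cases (II) and (III).} Integrating the second form of $\Theta$ term by term gives $D(2\pi\mu t)=\sqrt{2\pi/\mu}\,S(t)$, where
\begin{equation}
S=\sum_{n\ge0}d_n,\qquad d_n(t)=G_n(c_n+t)-G_n(c_n-t),\qquad G_n(y)=\im(a_n-iy)^{-1/2}.
\end{equation}
The series and its derivatives converge locally uniformly because $\sum a_n^{-3/2}<\infty$. The function $S$ is odd, and $S'(0)$ is a positive multiple of $k$. Hence $S(0)=S''(0)=0$ and $S'(0)\ge0$.

Each $G_n$ is odd and is positive for $y>0$. With $\theta=\arctan(y/a_n)$,
\begin{align}
2a_nG_n^2&=\cos\theta\,(1-\cos\theta),\label{G0}\\
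2G_n'&=a_n^{-3/2}\cos^{3/2}\theta\,\cos\tfrac{3\theta}2\ \ge\ -0.054\,a_n^{-3/2},\label{G1}\\
\tfrac8{15}G_n'''&=-(a_n^2+y^2)^{-7/4}\cos\tfrac{7\theta}2.\label{G3}
\end{align}
The bound in Eq.~(\ref{G1}) holds because the angular factor has its minimum $-\cos^{5/2}(2\pi/5)$ at $|\theta|=2\pi/5$. We next show that, for $t>0$,
\begin{equation}
d_n(t)>0\qquad\text{if }\ t\ge c_n\ \text{ or }\ c_n\le\sqrt3\,a_n.\label{good}
\end{equation}
This is immediate for $t\ge c_n$. Otherwise put $\tau=t/c_n<1$ and let $u_\pm$ be the values of $\cos\theta$ at $y=c_n\pm t$. By Eq.~(\ref{G0}), $d_n$ has the sign of $(u_--u_+)(u_++u_--1)$, and $u_->u_+$. If $c_n\le\sqrt3a_n$, then $u_\pm\ge[1+3(1\pm\tau)^2]^{-1/2}$. The function $(1+3y^2)^{-1/2}$ is strictly convex for $y\ge1/2$ and equals $1/2$ at $y=1$. Hence $u_++u_->1$ for $\tau\le1/2$. For $1/2<\tau<1$ we have $u_++u_->13^{-1/2}+(7/4)^{-1/2}>1$. This proves Eq.~(\ref{good}).

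\smallskip\emph{Case (II).} Here $\sqrt3\,a_n\ge1+n(n+1)\ge c_n$ for all $n$, so every $d_n$ is positive.

\smallskip\emph{Case (III).} Here $a_n\ge\frac25+\frac13n(n+1)$. In particular $a_1\ge16/15$, $a_2\ge12/5$, and $\sqrt3a_n\ge c_n$ for $n\ge3$. We consider three ranges of $t$.

First let $0\le t\le1-A$, and consider $S'''=\sum_n\sum_\pm G_n'''(c_n\pm t)$. For $n=0$ and $y=1+t$ we have $5/3\le\tan\theta\le4$. Then $\cos\frac{7\theta}2<0$, so this term is positive. For $n=0$ and $y=1-t$ we have $1\le\tan\theta\le5/2$. Then $\cos\frac{7\theta}2<-\frac12$, while $A^2+y^2\le34/25$. For $n\ge1$ the two arguments are at least $2n$ and $2n+1$. Equation (\ref{G3}) gives
\[
\tfrac8{15}S'''>\tfrac12\big(\tfrac{34}{25}\big)^{-7/4}-\big[\zeta(\tfrac72)-1\big]>0.29-0.13>0.
\]
Together with $S''(0)=0$ and $S'(0)\ge0$, this shows that $S'>0$ on $(0,1-A]$.

Next let $1-A\le t\le1$, and consider $S'=\sum_n\sum_\pm G_n'(c_n\pm t)$. For $n=0$ and $y=1-t$ we have $0\le\theta\le\pi/4$. The angular factor in Eq.~(\ref{G1}) is then at least $2^{-3/4}\cos(3\pi/8)>0.227$. We apply the lower bound in Eq.~(\ref{G1}) to all other terms. Since $a_n\ge\frac13(n+\frac12)^2$, convexity gives $\sum_{n\ge1}a_n^{-3/2}\le3^{3/2}\int_1^\infty y^{-3}dy<2.6$. Therefore
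\[
2S'>(0.227-0.054)\big(\tfrac53\big)^{3/2}-2(0.054)(2.6)>0.37-0.29>0.
\]
Thus $S>0$ on $(0,1]$.

Finally let $t\ge1$. For $t\ge5$ every $d_n$ is positive by Eq.~(\ref{good}). For $1\le t\le5$ only $d_1$ and $d_2$ can be negative. The function $G_0$ decreases for $y\ge\sqrt3A$, so Eq.~(\ref{G0}) gives
\[
d_0(t)\ge G_0(1+t)\ge G_0(6)=\Big[\frac{1-A/\sqrt{A^2+36}}{2\sqrt{A^2+36}}\Big]^{1/2}>0.27.
\]
Equations (\ref{G1}) and (\ref{good}) imply $d_n(t)\ge-0.054\,c_na_n^{-3/2}$ for all $t>0$. Hence
\[
d_1+d_2\ge-0.054\Big[3\big(\tfrac{15}{16}\big)^{3/2}+5\big(\tfrac5{12}\big)^{3/2}\Big]>-0.23,
\]
and $S>0$ in this range too. $\square$

\section{Discussion of results}

We now restore physical units. The first theorem determines exactly when the quark loop is catalyzing at all fields.

\medskip\noindent\textbf{Theorem 1.} \emph{For $M>0$, $T>0$ and real $\mu$, the following are equivalent:}
\begin{enumerate}
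\item[(i)] $R(M,b)>0$ \emph{for every} $b>0$;
\item[(ii)] $R(M,b)>0$ \emph{for all sufficiently small} $b>0$;
\item[(iii)] $\chi(M,T,\mu)\le1$;
\item[(iv)] $|\mu|\le T\,r(M/T)$.
\end{enumerate}
\emph{The function $r$ is continuous and strictly increasing. Its value $r_*=r(0)$ is the only positive root of
\begin{equation}
\re\psi''\Big(\frac12+\frac{ir_*}{2\pi}\Big)=0,\label{rstar}
\end{equation}
where $\psi$ is the digamma function. As $y\to\infty$, $r(y)=y-\frac12\ln(\pi y/2)+o(1)$.}

\noindent\emph{Proof.} Take $T=1$ and $\mu\ge0$. Clearly (i) implies (ii). Equation (\ref{weak}) shows that (ii) implies (iii), and Lemma 2 then shows that (iii) and (iv) are equivalent. Assume (iv). If $\mu=0$, then $\Theta>0$ and (i) follows from Eq.~(\ref{Rs}). If $\mu>0$, Lemma 2 ensures Eq.~(\ref{conv}), and (i) follows from Eq.~(\ref{rep}) and Lemma 3.

For monotonicity, take $M\ge0$, $\mu=r(M)$ and $u>0$. The identity
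\[
e^{-su}=\frac{4u}\pi\int_0^\infty\frac{Y}{(u^2+Y^2)^2}\,\frac{\sin Ys}s\,dY
\]
and Lemma 3 give
\[
k\big(\sqrt{M^2+u},\mu\big)=\frac{4u}\pi\int_0^\infty\frac{Y\,D(Y)}{(u^2+Y^2)^2}\,dY>0.
\]
Thus $r(\sqrt{M^2+u})>r(M)$.

Equation (\ref{rstar}) follows from Eq.~(\ref{k}), which gives $k(0,\mu)=-\re\psi''(\frac12+\frac{i\mu}{2\pi})/8\pi^2$. For $M>\mu$, Eq.~(\ref{rho}) gives $\chi=2\cosh\mu\;MK_1(M)\,[1+O(e^{\mu-M})]$. Setting $\mu=M-\frac12\ln(\pi M/2)+c$ with $c$ fixed, we find $\chi\to e^c$ as $M\to\infty$. This proves the asymptotic formula. $\square$

\medskip
Equation (\ref{rstar}) is known from another problem: it fixes the tricritical point of the Gross--Neveu model [15]. Its root is $r_*\simeq1.91$.

The second theorem concerns the self-consistent quark mass. Part (a) uses the comparison argument for minimizers due to Topkis [16].

\medskip\noindent\textbf{Theorem 2.} \emph{Let $V$ be any potential as in Sec.~2. Fix $T>0$ and $\mu$.}
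\begin{enumerate}
\item[(a)] \emph{Suppose $|\mu|\le r_*T$. If $M_1$ and $M_2$ are ground states at fields $0\le B_1<B_2$, then $M_1<M_2$ unless both vanish. The same holds at $T=\mu=0$.}
\item[(b)] \emph{Let $M(B)>0$, for $0\le B<B_{\max}\le\infty$, be a continuous branch of solutions of the gap equation with $\partial_M^2\Omega>0$. It is strictly increasing on its whole range if and only if $\chi(M(0),T,\mu)\le1$. Otherwise it is strictly decreasing at small $B$.}
\item[(c)] \emph{Suppose chiral symmetry is explicitly broken, $V'(0)<0$, and let $M_v$ be the largest global minimizer of $V$. If $|\mu|>T\,r(M_v/T)$, the ground-state mass is strictly decreasing at small $B$. This happens at large $T$ on every ray with $|\mu|/T>r_*$. Hence the constant in (a) is optimal for each such potential.}
\end{enumerate}

\noindent\emph{Proof.} (a) By Theorem 1, $R>0$ for all $M,b>0$. At $T=\mu=0$ this follows from Eq.~(\ref{Rs}) with $\Theta=1$. For $M'<M''$ put $\Delta(B)=\Omega(M'',B)-\Omega(M',B)$. Equation (\ref{R}) gives
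\begin{equation}
\Delta(B_2)-\Delta(B_1)=-\frac{N_c}{4\pi^2}\sum_f\int_{M'}^{M''}M\,dM\int_{|q_f|B_1}^{|q_f|B_2}db\,R(M,b)<0.\label{cross}
\end{equation}
The cases $M'=0$ and $B_1=0$ follow by continuity and monotone convergence.

If $M_2<M_1$, take $M'=M_2$ and $M''=M_1$. Minimality gives $\Delta(B_2)\ge0\ge\Delta(B_1)$, contradicting Eq.~(\ref{cross}). If $M_1=M_2>0$, the gap equation holds with the same mass at both fields. This is impossible because $Q$ is strictly increasing in $b$.

(b) For $B>0$ the implicit function theorem gives
\begin{equation}
\frac{dM}{dB}=\frac{N_cM}{4\pi^2\,\partial_M^2\Omega}\sum_f|q_f|\,R(M,|q_f|B).\label{slope}
\end{equation}
If $\chi(M(0))>1$, this is negative at small $B$ by Eq.~(\ref{weak}).

If $\chi(M(0))\le1$, Theorem 1 gives $\partial_M\Omega(M(0),B)<0$ for every $B>0$. Hence $M(B)\ne M(0)$ for $B>0$. Since $\partial_M^2\Omega>0$ near $(M(0),0)$, we have $M(B)>M(0)$ at small $B>0$, and then at all $B>0$ by continuity. Because $r$ is increasing, condition (iv) holds along the whole branch. The slope (\ref{slope}) is therefore positive.

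(c) At $B=0$ the function $W$ is the free-gas thermal term. It increases with $M$ and has $\partial_MW=O(M)$ as $M\to0$. So all zero-field ground states lie in $(0,M_v]$.

As $B\to0$, ground states stay bounded and $\Omega(\cdot,B)\to\Omega(\cdot,0)$ locally uniformly. For small $B$ all ground states therefore lie in a compact interval $I\subset(0,\infty)$ on which $|\mu|>T\,r(M/T)$. By Eq.~(\ref{weak}), $R<0$ on $I$ at small $b$. The argument of (a) now applies with the signs reversed. The statement about rays follows from $r(M_v/T)\to r_*$ as $T\to\infty$. $\square$

\medskip
Part (a) proves the catalysis reported in Ref.~[13] for every field and all parameters with $\lambda_2^2>0$. It extends it to any potential and to baryon chemical potentials $|\mu_B|\le3r_*T\simeq5.73\,T$. It does not require the minimum to be unique, so it remains valid across first-order transitions.

There is a direct consequence for the phase diagram. Fix a ray with $|\mu|/T\le r_*$ and a level $M_0\ge0$. By (a), the supremum of the temperatures at which some ground state has $M>M_0$ is nondecreasing in $B$. For $M_0=0$ in the chiral limit this is the critical temperature. The lowering of the critical line by the field, seen numerically in Ref.~[11], can thus occur only at $|\mu|/T>r_*$, whatever the mesonic interactions. We make no claim about pseudocritical temperatures defined by inflection points.

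Part (b) applies at every $\mu/T$ and covers metastable branches. Its proof does not use Eq.~(\ref{growth}), so it also covers the renormalized quartic model, whose one-loop potential is unbounded below. It shows that the oscillations due to Landau levels can never reverse a branch that starts out catalyzed. For $|\mu|>r_*T$ the ground state may still jump to a different branch of lower mass, as in Ref.~[8].

Although the sign of the response in (a) is independent of the higher-order terms, its size is not. Take $T=\mu=0$ and the potential (\ref{octic}). The gap equation is
\[
\frac{dV}{dM^2}=\frac{N_c}{4\pi^2}\sum_f|q_f|B\;\Phi\Big(\frac{M^2}{2|q_f|B}\Big),
\]
where $\Phi$ is positive and decreasing, and $\Phi(x)=-\frac12\ln x+O(1)$ as $x\to0$. The left side is bounded above for bounded $M$. Hence ground states have $M>0$ for $B>0$, and $M\to\infty$ as $B\to\infty$.

The left side is then asymptotic to $\lambda_2^2M^6/g^8$. If $M^2/B$ stayed away from zero along a sequence, that side would grow at least as $B^3$ while the right side would be $O(B)$. So $M^2/B\to0$, and $\lambda_2^2M^6/g^8\sim(3/8\pi^2)\,eB\ln(eB/M^2)$. Taking logarithms gives $\ln(M^2/f_\pi^2)\sim\frac13\ln(eB/f_\pi^2)$, and therefore
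\begin{equation}
M^6\sim\frac{g^8}{4\pi^2\lambda_2^2}\,eB\ln\frac{eB}{f_\pi^2}\qquad(B\to\infty).
\end{equation}
This is much slower than the growth $M\propto\sqrt{eB}$ obtained from a numerical fit for the quartic model in Ref.~[17].

\section{Summary and conclusion}

In the mean-field quark sigma model with an arbitrary mesonic potential, a locally stable branch is catalyzed at all magnetic fields exactly when its zero-field mass satisfies $\chi\le1$, with $\chi$ given by Eq.~(\ref{chi}). For $|\mu|\le r_*T$, where $r_*\simeq1.91$, the ground-state mass never decreases with the field. No larger constant has this property.

The results assume homogeneous condensates and field-independent couplings. They do not include meson fluctuations, vector interactions or the Polyakov loop, and they are not statements about QCD itself. Lattice QCD shows inverse catalysis near the crossover already at $\mu=0$ [18]. By Theorem 2(a), no choice of mesonic potential reproduces this within the present approximation, in line with the findings of Ref.~[5]. We leave open whether a similar criterion holds when the omitted effects are included.

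\section{References}

\begin{enumerate}
\item M. Gell-Mann and M. L\'evy, Nuovo Cimento \textbf{16}, 705 (1960).
\item M. C. Birse and M. K. Banerjee, Phys. Rev. D \textbf{31}, 118 (1985).
\item S. P. Klevansky and R. H. Lemmer, Phys. Rev. D \textbf{39}, 3478 (1989).
\item V. P. Gusynin, V. A. Miransky, and I. A. Shovkovy, Phys. Rev. Lett. \textbf{73}, 3499 (1994).
\item E. S. Fraga, B. W. Mintz, and J. Schaffner-Bielich, arXiv:1311.3964.
\item J. O. Andersen, arXiv:2102.13165.
\item T. Inagaki, D. Kimura, and T. Murata, Prog. Theor. Phys. \textbf{111}, 371 (2004).
\item F. Preis, A. Rebhan, and A. Schmitt, JHEP \textbf{03}, 033 (2011); arXiv:1208.0536.
\item G. N. Ferrari, A. F. Garcia, and M. B. Pinto, Phys. Rev. D \textbf{86}, 096005 (2012).
\item J. O. Andersen and A. Tranberg, JHEP \textbf{08}, 002 (2012).
\item M. Ruggieri, L. Oliva, P. Castorina, R. Gatto, and V. Greco, arXiv:1402.0737.
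\item A. Das, P. Jaikumar, and T. Mandal, arXiv:2611.38078.
\item M. Abu-Shady, ``Magnetic Catalysis in the Higher-Order Quark Sigma Model,'' arXiv:1612.02151.
\item D. Cangemi and G. Dunne, arXiv:hep-th/9601048.
\item U. Wolff, Phys. Lett. B \textbf{157}, 303 (1985); M. Thies, J. Phys. A \textbf{39}, 12707 (2006).
\item D. M. Topkis, Oper. Res. \textbf{26}, 305 (1978).
\item M. Frasca and M. Ruggieri, Phys. Rev. D \textbf{83}, 094024 (2011).
\item G. S. Bali et al., JHEP \textbf{02}, 044 (2012); B. B. Brandt and G. Endr\H{o}di, arXiv:2604.26715.
\end{enumerate}

\end{document}
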